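\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}

\title{On a Simple Way to Distribute\\ Symmetric Streaming Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A streaming algorithm summarizes its input one item at a time. A distributed platform needs more: summaries that can be merged in any order. Feldman, Muthukrishnan, Sidiropoulos, Stein and Svitkina proved that for symmetric functions this costs only a constant factor in communication and a squaring of the space. Their proof derives the merge from a nondeterministic algorithm through Savitch's theorem, and verifies it by an induction over frontiers of the computation tree.

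We give a short, self-contained proof of the same theorem that needs neither step. By the pigeonhole principle, an algorithm with $2^k$ states lets us replace any part of the input by a multiset with at most $k$ distinct symbols. Such multisets are small enough to write down, so a merge can add two of them and shrink the sum. The same observation also gives a faster simulation with longer messages, and a simulation in nearly linear space.
\end{abstract}

\section{Introduction}

When a data set is too large for one processor to scan, it is split among many machines. Each machine summarizes its share, and the summaries are combined in whatever order they become available. Feldman et al.~\cite{FMSSS} formalized this as the \emph{mud} (massive, unordered, distributed) model. Their main theorem says that, for functions that ignore the order of the input, it is essentially as strong as the streaming model. The purpose of this paper is to prove that theorem more simply.

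\subsection{Mud algorithms}

Fix a finite alphabet $\Sigma$ and an input length $n$. A function $f:\Sigma^n\to\Sigma$ is \emph{symmetric} if permuting its arguments never changes its value.

A \emph{streaming algorithm} has a set of states $Q$, a start state $0$, an update map $\sigma:Q\times\Sigma\to Q$ and an output map $\eta:Q\to\Sigma$. It computes $f$ if, on every input, updating with each symbol in turn and then applying $\eta$ gives the value of $f$.

A \emph{mud algorithm} has a set of messages $Q$ and three maps, $\Phi:\Sigma\to Q$, $\oplus:Q\times Q\to Q$ and $\eta:Q\to\Sigma$. The input symbols are placed on the leaves of a binary tree. A leaf holding $a$ sends $\Phi(a)$ to its parent, and an internal node receiving $p$ and $q$ sends $p\oplus q$. The output is $\eta$ of the root's message. The algorithm computes $f$ if this output is correct for every input, tree and placement.

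In both models the \emph{communication} is $\log|Q|$, and the \emph{space} is the largest space used by any of the maps.

\subsection{What makes merging difficult?}

Given two states of a streaming algorithm, one can find inputs that lead to them and run the algorithm on the concatenation. This idea is from~\cite{FMSSS}. The obstacle is that those inputs may be far too long to store. Feldman et al.\ therefore guess them nondeterministically, one symbol at a time, and remove the nondeterminism with Savitch's theorem~\cite{Savitch}. They then show that the guesses made at different nodes are compatible, by moving a frontier from the leaves to the root.

Pritchard~\cite{Pritchard} independently treated symmetric finite automata. He minimizes the automaton and stores a representative string for each state. This makes correctness transparent, but the table is exponential in the length of a state, so the space bound does not follow. To our knowledge, the only previous route to that bound is through Savitch's theorem.

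\subsection{Our Results}

\begin{itemize}
\item We prove the theorem of~\cite{FMSSS} with its original parameters: communication $c$ and space $g$ in the streaming model give communication $O(c)$ and space $O(g^2)$ in the mud model. The proof, in Sections~\ref{sec:prelim}--\ref{sec:proof}, relies on no outside result.
\item We derive two variants in Section~\ref{sec:ext}. One merges with only $2^{O(c)}$ calls to $\sigma$, still in space $O(g^2)$, but sends longer messages. The other keeps communication $O(c)$ and lowers the space to $O(g+c\log c)$. The main proof uses neither.
\end{itemize}

\subsection{Techniques}

We remove the obstacle by choosing inputs that can be stored. Suppose a multiset has more distinct symbols than a state has bits. Then two different sets of its symbols, taken with their multiplicities, lead to the same state. Putting one in place of the other eliminates a symbol and cannot affect the answer. For example, an algorithm that records the minimum, the maximum and the count does not distinguish $\{1,4,9\}$ from $\{1,6,9\}$. So $\{1,4,6,9\}$ may be replaced by $\{1,6,6,9\}$. Repeating the step leaves $O(c)$ symbols, each described together with its multiplicity by $O(g)$ bits. This accounts for the bound $O(g^2)$.

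The ingredients have precedents. The exchange step is Fleischer's argument~\cite{Fleischer} that each element of a commutative semigroup of size $N$ is a product of at most $\log N$ powers of generators. His result extends one for abelian groups~\cite{BKLM}, and a similar argument bounds supports in integer cones~\cite{ES}. Our notion of equivalence is that of Myhill and Nerode, which also underlies~\cite{Pritchard}. Merging and then shrinking is the usual pattern for mergeable summaries~\cite{ACHPWY}.

For streams with deletions, collisions between states have been used to turn streaming algorithms into linear sketches~\cite{Ganguly,LNW}. Closest to our approach is the small-space reduction of Kallaugher and Price~\cite{KP}, which also works with vectors of small support. Those results require the algorithm to handle deletions, and so do not cover the present setting. Our contribution is the observation that the exchange step, run directly on the given algorithm's states, supplies the whole simulation.

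\section{Main Result}

\subsection{Preliminaries}\label{sec:prelim}

Let $(\sigma,\eta)$ compute a symmetric function $f$ with communication $c=c(n)$ and space $g=g(n)$, both $\Omega(\log n)$. As in the simulation of~\cite{FMSSS}, a state and a symbol fit in the algorithm's space, so $c$ and $\log|\Sigma|$ are $O(g)$. Also as there, we add to the state a counter of the symbols read. A state now has $k=c+O(\log n)$ bits, so $k=O(c)$ and $k=O(g)$, and the space remains $O(g)$.

By symmetry, $f$ is a function of multisets of size $n$. All multisets below are over $\Sigma$ and have size at most $n$. We write $u+v$ for union with multiplicities added, $|u|$ for the size of $u$, and $\supp(u)$ for its set of distinct symbols. Let $s(u)$ be the state reached from $0$ by reading $u$ in sorted order.

\begin{definition}
A multiset $u$ is \emph{sparse} if $|\supp(u)|\le k$. Two multisets are \emph{equivalent}, written $u\equiv v$, if $|u|=|v|$ and $f(u+z)=f(v+z)$ for every multiset $z$ of size $n-|u|$.
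\end{definition}

\begin{lemma}\label{lem:equiv}
\emph{(a)} If $s(u)=s(v)$, then $u\equiv v$.
\emph{(b)} If $u\equiv v$ and $|u+w|\le n$, then $u+w\equiv v+w$.
\end{lemma}

\begin{proof}
(a) The counters give $|u|=|v|$. Run the algorithm on sorted $u$ followed by $z$, and on sorted $v$ followed by $z$. The runs are in the same state when $z$ begins, so their outputs $f(u+z)$ and $f(v+z)$ agree. (b) Apply the definition of $u\equiv v$ with $w+z$ in place of $z$.
\end{proof}

\subsection{Statement of the result}

\begin{theorem}[Feldman et al.~\cite{FMSSS}]\label{thm:main}
Let $f:\Sigma^n\to\Sigma$ be symmetric, and let $g(n),c(n)=\Omega(\log n)$. If a streaming algorithm computes $f$ with space $g(n)$ and communication $c(n)$, then a mud algorithm computes $f$ with space $O(g^2(n))$ and communication $O(c(n))$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

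\paragraph{Eliminating a symbol.}
For $S\subseteq\supp(w)$, let $w_S$ consist of all the copies in $w$ of the symbols in $S$.

\begin{lemma}\label{lem:exchange}
If $w$ is not sparse, then there are $S,T\subseteq\supp(w)$ with $S\not\subseteq T$ and $s(w_S)=s(w_T)$. For any such pair, $w-w_S+w_T$ is equivalent to $w$ and has a strictly smaller support.
\end{lemma}

\begin{proof}
The set $\supp(w)$ has more than $2^k$ subsets, and there are at most $2^k$ states. So two different subsets give the same state. One of them is not contained in the other; call it $S$ and the other $T$. Lemma~\ref{lem:equiv}(a) gives $w_S\equiv w_T$, and by (b) we may add $w-w_S$ to both sides. The exchange introduces no new symbol, and it removes every copy of each symbol in $S\setminus T$.
\end{proof}

\paragraph{The algorithm.}
Messages are states, so the communication is $k=O(c)$. Set $\Phi(a)=s(\{a\})$, keep $\eta$, and compute $p\oplus q$ as follows.
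\begin{enumerate}
\item By exhaustive search, find sparse $u$ and $v$ with $s(u)=p$ and $s(v)=q$.
\item Set $w=u+v$. While $w$ is not sparse, find a pair $S,T$ as in Lemma~\ref{lem:exchange} and replace $w$ by $w-w_S+w_T$.
\item Return $s(w)$.
\end{enumerate}
If the search fails or $|u|+|v|>n$, return $0$. We show next that this never happens in a computation tree.

\paragraph{Correctness.}
We claim that \emph{a node whose leaves hold the multiset $x$ sends $s(w)$ for some sparse $w\equiv x$.} At a leaf, take $w=x$. Now let a node have children with multisets $x_1$ and $x_2$, for which the claim holds. Then step~1 succeeds, and Lemma~\ref{lem:equiv}(a) gives $u\equiv x_1$ and $v\equiv x_2$. By Lemma~\ref{lem:equiv}(b),
\[
u+v\;\equiv\;x_1+v\;\equiv\;x_1+x_2 .
\]
By Lemma~\ref{lem:exchange}, step~2 ends with a sparse $w\equiv u+v$, which proves the claim. At the root, $x$ is the whole input and $|w|=n$, so the output is $\eta(s(w))=f(w)=f(x)$.

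\paragraph{Space complexity.}
The procedure holds a constant number of multisets, each with at most $2k$ distinct symbols. Stored as sorted lists of (symbol, multiplicity) pairs, they occupy
\[
O\bigl(k(\log|\Sigma|+\log n)\bigr)=O(g^2)
\]
bits. Step~1 cycles through such lists, and step~2 cycles through pairs of bit masks of length at most $2k$. Evaluating $s$ on a list needs one state, a position in the list, a repetition counter and the workspace of $\sigma$, which is $O(g)$ further bits. The maps $\Phi$ and $\eta$ use space $O(g)$. This proves Theorem~\ref{thm:main}. \qed

\subsection{Extensions to faster and smaller simulations}\label{sec:ext}

Step~1 is needed only because messages are compressed to states. Without it, the merge is much faster.

\begin{proposition}\label{prop:time}
In the setting of Theorem~\ref{thm:main}, suppose $\sigma$ and $\eta$ run in time $t$. Then a mud algorithm computes $f$ with communication $O(c\log(n|\Sigma|))$, space $O(g^2)$ and time $2^{O(c)}\poly(t,g)$ per operation.
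\end{proposition}

\begin{proof}
Send the sparse multiset itself. A leaf sends $\{a\}$, a merge performs step~2 alone, and the root's message $w$ gives the output $\eta(s(w))$. Correctness and the space bound follow as before. Step~2 has at most $k$ rounds. Each round examines at most $2^{4k}$ pairs $S,T$, and each pair costs at most $2n$ calls to $\sigma$. Since $k=O(c)$ and $n=2^{O(c)}$, the time bound follows.
\end{proof}

Each message here is a reweighted subset of the data below its sender. When $c=O(\log n)$, $g=\polylog(n)$ and $t=\poly(n)$, the simulation has polynomial time and polylogarithmic space and communication simultaneously. This partly answers the request in~\cite{FMSSS} for a more time-efficient simulation, at the cost of longer messages.

Sparsity can also be combined with Savitch's recursion, whose depth then drops to $\lceil\log k\rceil$. Short products of powers are used in the same way in~\cite{BKLM,Fleischer}.

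\begin{proposition}\label{prop:space}
In the setting of Theorem~\ref{thm:main}, a mud algorithm computes $f$ with communication $O(c)$ and space $O(g+c\log c)$.
\end{proposition}

\begin{proof}
A \emph{block} is a string $a^m$ with $a\in\Sigma$ and $m\ge0$. For pairs of states $P$ and $P'$, let $R_j(P,P')$ mean that a single string of $2^j$ blocks takes both states of $P$ to the corresponding states of $P'$, with neither counter exceeding $n$. We decide $R_0$ in space $O(g)$ by trying all $a$ and $m$. Moreover, $R_{j+1}(P,P')$ holds exactly when $R_j(P,P'')$ and $R_j(P'',P')$ hold for some $P''$. Each level of this recursion stores $O(k)$ bits, so $R=R_{\lceil\log k\rceil}$ is decidable in space $O(g+c\log c)$.

Keep $\Phi$ and $\eta$. To merge $p$ and $q$, go through the pairs $(q',r)$ for which $R((0,p),(q',r))$ holds and $q'$ has the same counter as $q$. Accept a pair if $\eta(e)=\eta(e')$ whenever $R((q,q'),(e,e'))$ holds and $e,e'$ have counter $n$. Return $r$ from the first accepted pair, or $0$ if there is none. Besides the space for $R$, this takes $O(g)$ bits.

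We show that every node sends the state reached on some string equivalent to the multiset on its leaves. Here a string stands for its multiset when used with $f$, $+$ or $\equiv$. The statement is clear at a leaf. Suppose $p$ and $q$ are reached on strings $x$ and $y$, and let $u$ be a string witnessing $R((0,p),(q',r))$. If $u\equiv y$, the pair is accepted. Conversely, acceptance gives $f(u+z)=f(y+z)$ for every sparse $z$ of size $n-|y|$. By Lemma~\ref{lem:exchange} every multiset has a sparse equivalent, so the equality holds for all $z$ of that size, and $u\equiv y$. Since $y$ has a sparse equivalent, some pair is accepted. The returned state is reached on the string $xu$, and $x+u\equiv x+y$. Lemma~\ref{lem:equiv}(b) completes the induction, and at the root $\eta$ gives the value of $f$.
\end{proof}

\section{Concluding Remarks}

The proof evaluates $f$ on multisets that need not occur in the input, and it identifies the algorithm's output on them with a single value. This is where we use that $f$ is total and single-valued. Feldman et al.~\cite{FMSSS} show that neither assumption can be dropped. Their extension to public randomness concerns algorithms that compute a symmetric function for each fixed random string, and it follows by applying Theorem~\ref{thm:main} to each such function.

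We leave two questions open. Can communication $O(c)$ be achieved in space $O(g)$? And can the running time of Proposition~\ref{prop:time} be achieved with communication $O(c)$ and space $\poly(g)$?

\begin{thebibliography}{10}

\bibitem{ACHPWY}
P.~K. Agarwal, G.~Cormode, Z.~Huang, J.~M. Phillips, Z.~Wei, and K.~Yi.
\newblock Mergeable summaries.
\newblock {\em ACM Transactions on Database Systems}, 38(4), 2013.

\bibitem{BKLM}
D.~A.~M. Barrington, P.~Kadau, K.-J. Lange, and P.~McKenzie.
\newblock On the complexity of some problems on groups input as multiplication tables.
\newblock {\em Journal of Computer and System Sciences}, 63(2), 2001.

\bibitem{ES}
F.~Eisenbrand and G.~Shmonin.
\newblock Carath\'eodory bounds for integer cones.
\newblock {\em Operations Research Letters}, 34(5), 2006.

\bibitem{FMSSS}
J.~Feldman, S.~Muthukrishnan, A.~Sidiropoulos, C.~Stein, and Z.~Svitkina.
\newblock On the complexity of processing massive, unordered, distributed data.
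\newblock arXiv:cs/0611108, 2006.
\newblock Published as ``On distributing symmetric streaming computations,'' {\em SODA} 2008 and {\em ACM Transactions on Algorithms}, 6(4), 2010.

\bibitem{Fleischer}
L.~Fleischer.
\newblock On the complexity of the Cayley semigroup membership problem.
\newblock In {\em Computational Complexity Conference}, 2018. arXiv:1802.00659.

\bibitem{Ganguly}
S.~Ganguly.
\newblock Distributing frequency-dependent data stream computations.
\newblock In {\em Computing: The Australasian Theory Symposium}, 2009.

\bibitem{KP}
J.~Kallaugher and E.~Price.
\newblock Separations and equivalences between turnstile streaming and linear sketching.
\newblock In {\em STOC}, 2020. arXiv:1905.02358.

\bibitem{LNW}
Y.~Li, H.~L. Nguyen, and D.~P. Woodruff.
\newblock Turnstile streaming algorithms might as well be linear sketches.
\newblock In {\em STOC}, 2014.

\bibitem{Pritchard}
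D.~A.~G. Pritchard.
\newblock Efficient divide-and-conquer implementations of symmetric FSAs.
\newblock arXiv:0708.0580, 2007.

\bibitem{Savitch}
W.~J. Savitch.
\newblock Relationships between nondeterministic and deterministic tape complexities.
\newblock {\em Journal of Computer and System Sciences}, 4(2), 1970.

\end{thebibliography}

\end{document}
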